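\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Diff}{\mathrm{D}}
\newcommand{\did}{\,\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lap}{\triangle}
\newcommand{\Tt}{\mathscr{T}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Rr}{\mathscr{R}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
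\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title[Harmonic morphisms]{Harmonic coordinates and harmonic morphisms\\ of sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 58E20, 35H10, 35H20, 31D05, 22E30}
\keywords{Harmonic morphism, harmonic coordinates, sub-Laplacian, harmonic map, contact vector field.}

\begin{document}

\begin{abstract}
We prove that every measured sub-Riemannian manifold has harmonic coordinates at every point.
We deduce that the harmonic morphisms between arbitrary measured sub-Riemannian manifolds are exactly the smooth conformal submersions that solve a divergence equation.
Both results hold for all hypoelliptic diffusion operators with nowhere vanishing principal symbol.
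We also give a sharp bound for the order of vanishing of the conformal factor.
Finally, we determine the sub-Riemannian Lie groups for which each half of the Fuglede--Ishihara theorem holds.
All harmonic morphisms into a given group are harmonic maps if and only if a trace vanishes on the Cauchy characteristics of the polarization, and the converse implication holds only for Riemannian groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A continuous map $F:M\to N$ is a \emph{harmonic morphism} if $v\circ F$ is harmonic whenever $v$ is a harmonic function on an open subset of $N$.
When $M$ and $N$ are Riemannian, Fuglede \cite{Fug} and Ishihara \cite{Ish} identified these maps with the conformal submersions that are also harmonic maps; the standard reference is \cite{BW}.
Here a conformal submersion is allowed to have points where its conformal factor is zero.

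Barletta \cite{Bar} treated maps from domains with a H\"ormander system to Riemannian manifolds, and Dragomir and Lanconelli \cite{DL} studied smooth harmonic morphisms between two such domains.
The closest work to ours is that of Nicolussi Golo, Pinamonti and Warhurst \cite{NPW}, which builds on \cite{KNW}.
Their main theorem says that the harmonic morphisms between sub-Riemannian \emph{Lie groups} are the smooth conformal submersions that solve an explicit equation $\Tt(F)=0$.
For manifolds, they prove that harmonic morphisms of class $C^2$ intertwine the sub-Laplacians up to a factor, and they obtain smoothness if the target is harmonically homogeneous or if, in the equiregular case, the map preserves horizontal curves.
They ask whether all harmonic morphisms are smooth.

The missing tool is a system of harmonic coordinates on the target.
The problem of its existence was pointed out by Capogna and Le Donne \cite{CL}.
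Coordinates whose horizontal components are harmonic were constructed in \cite{CCLO}, and full harmonic coordinates were obtained in \cite{NPW} on harmonically homogeneous manifolds.
Our first result solves the problem in general.

A \emph{diffusion operator} is a smooth real second-order operator $P$ with $P1=0$ and with positive semidefinite principal symbol $\sigma_P$.
The sub-Laplacian of a measured sub-Riemannian manifold is a hypoelliptic diffusion operator whose symbol vanishes at no point.
This remains true for structures of non-constant rank.

\begin{thm}\label{thmA}
Let $P$ be a hypoelliptic diffusion operator on $M$, and let $p\in M$ with $\sigma_P(p)\neq0$.
Then there are coordinates near $p$ whose components are $P$-harmonic.

More precisely, let $k\ge1$ and let $u$ be a smooth function such that all derivatives of $Pu$ of order at most $k-2$ vanish at $p$ (no condition if $k=1$).
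Then some $P$-harmonic function near $p$ has the same $k$-jet at $p$ as $u$.
\end{thm}

Our main result removes the group structure from the main theorem of \cite{NPW}.
It requires no homogeneity, no equiregularity and no regularity of the map.
Conformal submersions and the operator $\Tt$ are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thmB}
Let $P_M$ and $P_N$ be hypoelliptic diffusion operators on $M$ and $N$, and assume that the symbol of $P_N$ vanishes at no point.
For a map $F:M\to N$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $F$ is a harmonic morphism.
\item $F$ is $C^\infty$-smooth and there is $\lambda:M\to[0,+\infty)$ such that
\[
P_M(v\circ F)=\lambda^2\,(P_Nv)\circ F\qquad\forall v\in C^\infty(N).
\]
\item $F$ is a $C^\infty$-smooth conformal submersion and $\Tt(F)=0$.
\end{enumerate}
In this case $\lambda$ is the factor of $F$, and $\lambda^2$ is smooth.
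For the sub-Laplacians of two measured sub-Riemannian manifolds, $\Tt(F)=0$ means that
\begin{equation}\label{eq:div}
\div_M\bigl(\diff F^T[Y]\bigr)=\lambda^2\,(\div_NY)\circ F
\end{equation}
for every horizontal vector field $Y$ on $N$, where $\diff F^T$ is the transpose of the horizontal differential.
\end{thm}

The hypothesis on the symbol cannot be dropped from either theorem; see Remarks~\ref{rem:sharpA} and~\ref{rem:sharpB}.

We next describe the zeros of $\lambda$.
We write $d$ for the sub-Riemannian distance and $Q_M(p)$ for the homogeneous dimension of $M$ at $p$.

\begin{thm}\label{thmC}
Let $F:M\to N$ be a non-constant harmonic morphism of measured sub-Riemannian manifolds, with $M$ connected and $\dim N\ge2$.
\begin{enumerate}[label=(\alph*)]
\item $F$ is open, the set $\{\lambda>0\}$ is dense, and $F$ is a submersion on it.
\item If $\dim N\ge3$, $k\ge1$ and $\lambda(x)=O(d(x,p)^{k-1})$ as $x\to p$, then
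\begin{equation}\label{eq:order}
k\,\bigl(Q_N(F(p))-2\bigr)\le Q_M(p)-2 .
\end{equation}
In particular, $\{\lambda=0\}$ has measure zero, and $F$ is a submersion at every point $p$ where $Q_M(p)<2Q_N(F(p))-2$.
\end{enumerate}
\end{thm}

Equality in \eqref{eq:order} occurs for every integer $k\ge1$; see Example~\ref{ex:sharp}.
Part (a) follows from Theorem~\ref{thmB} by Fuglede's argument \cite{Fug}; openness of smooth subelliptic harmonic morphisms was already addressed in \cite{DL}.
Part (b) is the sub-Riemannian form of the degree bound of Ababou, Baird and Brossard \cite{ABB}.
No unique continuation property of the sub-Laplacians is assumed.

Our last results concern harmonic maps into a sub-Riemannian Lie group $H$ with polarization $V\subset\h$, that is, critical points of the horizontal energy among contact maps.
It is shown in \cite{NPW} that harmonic morphisms into $H$ are harmonic maps if $V$ has a \emph{modularly balanced} complement, and that they are not harmonic maps in general.
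We find the exact condition.
Let
\[
\kk:=\{B\in V:[B,V]\subset V\}
\]
be the subalgebra of \emph{Cauchy characteristics} of $V$.

\begin{thm}\label{thmD}
For a sub-Riemannian Lie group $H$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every harmonic morphism from a measured sub-Riemannian manifold to $H$ is a harmonic map.
\item Every such harmonic morphism is a normal harmonic map in a neighborhood of each point.
\item The identity map is a harmonic map on some nonempty open subset of $H$.
\item For every $B\in\kk$, the map induced by $\ad_B$ on $\h/V$ has trace zero.
\end{enumerate}
\end{thm}

The other half of the Fuglede--Ishihara theorem singles out the Riemannian groups.

\begin{thm}\label{thmE}
For a sub-Riemannian Lie group $H$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every smooth conformal submersion from a measured sub-Riemannian manifold to $H$ that is a harmonic map is a harmonic morphism.
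\item $V=\h$.
\end{enumerate}
\end{thm}

Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec:coord}, \ref{sec:B} and~\ref{sec:C}.
The proofs of Theorems~\ref{thmD} and~\ref{thmE} occupy Sections~\ref{sec:var}--\ref{sec:normal}.
In Section~\ref{sec:questions} we answer the two numbered questions of \cite{NPW}, with one limitation: the multiplier in Theorem~\ref{thmD}(ii) is constructed only locally, and we do not know whether it always exists globally.

\section{Diffusion operators and sub-Riemannian manifolds}\label{sec:prelim}

\subsection{Diffusion operators}
All manifolds have positive dimension.
In coordinates, a diffusion operator has the form
\[
P=\sum_{j,k}a^{jk}\de_j\de_k+\sum_jb^j\de_j ,
\]
with smooth real coefficients and $(a^{jk})$ symmetric and positive semidefinite.
Its symbol is the bilinear form $\sigma_P(\xi,\eta)=\sum a^{jk}\xi_j\eta_k$ on covectors.
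The operator is \emph{hypoelliptic} if every distribution $u$ is smooth on each open set where $Pu$ is smooth.
A function is \emph{harmonic} if $Pu=0$.
By H\"ormander's theorem \cite{Hor}, $\sum_{i=1}^mX_i^2+X_0$ is hypoelliptic if $X_0,\dots,X_m$ are bracket generating.

\subsection{Measured sub-Riemannian manifolds}
As in \cite{NPW}, these are manifolds $M$ with a bracket-generating subbundle $\tilde V(M)\subset TM$, a scalar product on it, and a smooth positive measure $\vol_M$.
We write $\div_M$ for the divergence with respect to $\vol_M$ and $\nabla$ for the horizontal gradient.
In a local orthonormal frame $X_1,\dots,X_m$, the sub-Laplacian is
\[
\lap_Mu=\div_M\nabla u=\sum_{i}\bigl(X_i^2u+(\div_MX_i)X_iu\bigr).
\]
If $n_j(p)$ is the dimension of the span at $p$ of the brackets of length at most $j$ of horizontal vector fields, and $n_0=0$, then $Q_M(p):=\sum_jj\,(n_j(p)-n_{j-1}(p))\ge\dim M$.

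\subsection{Conformal submersions}
Let $P_M$ and $P_N$ be diffusion operators with symbols $\sigma_M$ and $\sigma_N$, where $\sigma_N$ vanishes at no point.
A smooth map $F:M\to N$ is a \emph{conformal submersion of factor} $\lambda:M\to[0,+\infty)$ if
\[
\sigma_M(F^*\xi,F^*\eta)=\lambda(p)^2\sigma_N(\xi,\eta)\qquad\forall p\in M,\ \xi,\eta\in T^*_{F(p)}N .
\]
The factor is determined by $F$, and $\lambda^2$ is smooth.

For sub-Laplacians, this agrees with the definition in \cite{NPW}.
Indeed, if $\xi$ annihilates $\tilde V(N)$, then $F^*\xi$ annihilates $\tilde V(M)$.
So $F$ is a \emph{contact map}, that is, $\diff F[\tilde V(M)]\subset\tilde V(N)$.
The condition then says that the transpose $\diff F^T:\tilde V(N)_{F(p)}\to\tilde V(M)_p$ satisfies $\diff F\circ\diff F^T=\lambda(p)^2\,\mathrm{Id}$.

\subsection{The harmonic morphism operator}
Let $y^k$ be coordinates on $N$ and $F^k=y^k\circ F$.
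For every smooth $F$ and every function $\lambda$, the chain rule gives
\begin{equation}\label{eq:chain}
\begin{aligned}
&P_M(v\circ F)-\lambda^2(P_Nv)\circ F\\
&\quad=\sum_{k,l}\bigl(\sigma_M(\diff F^k,\diff F^l)-\lambda^2\sigma_N(\diff y^k,\diff y^l)\circ F\bigr)\,(\de_k\de_lv)\circ F\\
&\qquad+\sum_k\bigl(P_MF^k-\lambda^2(P_Ny^k)\circ F\bigr)\,(\de_kv)\circ F .
\end{aligned}
\end{equation}
The first sum vanishes for all $v$ exactly when $F$ is a conformal submersion of factor $\lambda$.
In that case there is a unique section $\Tt(F)$ of $F^*TN$ such that
\begin{equation}\label{eq:T}
P_M(v\circ F)=\lambda^2(P_Nv)\circ F+\diff v[\Tt(F)]\qquad\forall v\in C^\infty(N).
\end{equation}

\begin{lemma}\label{lem:T}
Let $F:M\to N$ be a conformal submersion of measured sub-Riemannian manifolds.
Let $Y_1,\dots,Y_r$ be a local orthonormal frame of $\tilde V(N)$ and $Z_a:=\diff F^T[Y_a]$.
Then
\begin{equation}\label{eq:Z}
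\diff F[Z_a]=\lambda^2\,Y_a\circ F,\qquad
\Tt(F)=\sum_a\bigl(\div_MZ_a-\lambda^2(\div_NY_a)\circ F\bigr)\,Y_a\circ F .
\end{equation}
Moreover, $\Tt(F)=0$ if and only if \eqref{eq:div} holds for every horizontal $Y$.
\end{lemma}

\begin{proof}
The first identity follows from $\diff F\circ\diff F^T=\lambda^2\mathrm{Id}$.
For a smooth function $f$ on $N$, it implies
\begin{equation}\label{eq:leib}
\div_M\bigl((f\circ F)Z_a\bigr)=\lambda^2(Y_af)\circ F+(f\circ F)\div_MZ_a .
\end{equation}
Since $\nabla(v\circ F)=\sum_a((Y_av)\circ F)Z_a$, the second identity follows by taking $f=Y_av$ and comparing with \eqref{eq:T}.
By \eqref{eq:leib}, if \eqref{eq:div} holds for $Y_a$, then it holds for $fY_a$.
\end{proof}

Let $M$ and $N$ be Lie groups, and let $X_i$ and $Y_a$ be left-invariant.
Then $Z_a=\sum_i\langle\diff F[X_i],Y_a\rangle X_i$, and the divergence of a left-invariant field $v$ is $-\tr\ad_v$.
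Thus \eqref{eq:Z} becomes the operator $\tr_G(\Diff^2F)-\Diff F[\m_G]+\lambda^2\m_H$ of \cite{KNW,NPW}.

\section{Harmonic coordinates}\label{sec:coord}

In the elliptic case, harmonic functions with prescribed jets are usually found by perturbing a constant coefficient operator.
We argue instead by duality, in the spirit of the approximation theorem of Malgrange \cite{Mal}.
Throughout this section, $P$ and $p$ are as in Theorem~\ref{thmA}.

\subsection{A local right inverse}

\begin{lemma}\label{lem:inverse}
There are a coordinate neighborhood $U$ of $p$ and a continuous linear map $R:C_c^\infty(U)\to C^\infty(U)$ such that $PRf=f$ for all $f$.
\end{lemma}

\begin{proof}
Choose a function $y$ with $\sigma_P(\diff y,\diff y)>0$ near $p$, and define a vector field $X$ by $X\phi=\sigma_P(\diff y,\diff\phi)/\sigma_P(\diff y,\diff y)^{1/2}$.
Then $X(p)\ne0$ and $(X\phi)^2\le\sigma_P(\diff\phi,\diff\phi)$.
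Take coordinates centered at $p$ in which $X=\de_1$, and let $U=(-\epsilon,\epsilon)^n$.
Let $P^t$ be the transpose of $P$ with respect to Lebesgue measure, and let $\|\cdot\|$ be the $L^2$ norm.

For real $\phi\in C_c^\infty(U)$, integration by parts gives
\[
-\int\phi\,P^t\phi=-\int\phi\,P\phi=\int\sigma_P(\diff\phi,\diff\phi)+\int c\,\phi^2 ,
\]
where $c=\frac12\sum_j\de_j(b^j-\sum_k\de_ka^{jk})$.
Since $\|\phi\|\le2\epsilon\|\de_1\phi\|$, the right-hand side is at least $\|\phi\|^2$ if $\epsilon$ is small.
Hence $\|\phi\|\le\|P^t\phi\|$.

Let $f\in L^2(U)$.
By this estimate and the Riesz theorem, there is a unique $Rf$ in the $L^2$ closure of $P^tC_c^\infty(U)$ such that $\int Rf\,P^t\phi=\int f\phi$ for all $\phi$.
The map $R$ is linear and bounded on $L^2(U)$, and $PRf=f$ in the sense of distributions.
By hypoellipticity, $R$ maps $C_c^\infty(U)$ to $C^\infty(U)$.
The closed graph theorem shows that it is continuous on the Fr\'echet space of smooth functions supported in any fixed compact set.
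\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
The $k$-jets at $p$ of germs of harmonic functions form a subspace of the finite-dimensional space of $k$-jets.
Let $\ell$ be a linear form that vanishes on this subspace.
It suffices to prove that $\ell(u)=0$.

Define a distribution $w$ on $U$ by $w(f):=\ell(Rf)$.
If $p\notin\supp f$, then $Rf$ is harmonic near $p$, so $w(f)=0$.
Hence $w$ is supported at $p$, and $w(f)=\sum_{|\alpha|\le s}c_\alpha\de^\alpha f(p)$ for some $s$.
For $\phi\in C_c^\infty(U)$, the function $\phi-RP\phi$ is harmonic, and therefore
\begin{equation}\label{eq:factor}
\ell(\phi)=w(P\phi).
\end{equation}
Both sides depend only on the germ of $\phi$ at $p$, so \eqref{eq:factor} holds for all germs.

If $w=0$, we are done.
Otherwise, take $s$ minimal and apply \eqref{eq:factor} to $\phi(x)=e^{\xi\cdot x}$.
The left-hand side is a polynomial in $\xi$ of degree at most $k$.
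The right-hand side is a polynomial whose homogeneous part of degree $s+2$ is
\[
\sigma_P(p)(\xi,\xi)\sum_{|\alpha|=s}c_\alpha\xi^\alpha ,
\]
a product of two nonzero polynomials.
Hence $s\le k-2$, and $\ell(u)=w(Pu)=0$.

For $k=1$, we obtain harmonic functions whose differentials form a basis of $T_p^*M$.
They are coordinates near $p$.
\qed

\begin{remark}\label{rem:sharpA}
For a H\"ormander operator $P=\sum_{i=1}^mX_i^2+X_0$, harmonic coordinates exist at $p$ \emph{if and only if} $\sigma_P(p)\ne0$.
Indeed, if $X_1(p)=\dots=X_m(p)=0$, then $X_0(p)\neq0$ by the bracket condition, and $X_0u(p)=Pu(p)=0$ for every harmonic $u$.
\end{remark}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

(i)$\Rightarrow$(ii).
Fix $p\in M$ and set $q=F(p)$.
By Theorem~\ref{thmA}, there are harmonic coordinates $y^k$ near $q$.
The functions $y^k\circ F$ are harmonic near $p$, hence smooth.
So $F$ is smooth.

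The number $P_M(v\circ F)(p)$ is now a linear function of the $2$-jet of $v$ at $q$.
If $P_Nv(q)=0$, then Theorem~\ref{thmA} with $k=2$ shows that this jet is the jet of a harmonic function, and so $P_M(v\circ F)(p)=0$.
Therefore there is $f(p)\in\R$ with $P_M(v\circ F)(p)=f(p)P_Nv(q)$ for all $v$.
Take $v=y^2$, where $y(q)=0$ and $\sigma_N(\diff y,\diff y)>0$ at $q$.
We get $\sigma_M(F^*\diff y,F^*\diff y)=f(p)\sigma_N(\diff y,\diff y)$, so $f(p)\ge0$.
Set $\lambda=\sqrt f$.

(ii)$\Rightarrow$(i).
The identity in (ii) is local in $v$, so it applies to harmonic functions defined on open subsets of $N$.

(ii)$\Leftrightarrow$(iii) follows from \eqref{eq:chain} and \eqref{eq:T}.
The last statement is Lemma~\ref{lem:T}.
\qed

\begin{remark}\label{rem:sharpB}
On $\R^2$, consider the H\"ormander operators $P_M=\de_x^2-\de_s$ and $P_N=t^2\de_x^2-\de_t$, and the map $F(x,s)=(x,(3s)^{1/3})$.
If $P_Nv=0$, then $u=v\circ F$ satisfies $\de_su=\de_x^2u$ for $s\ne0$.
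Since $u$ and $\de_x^2u$ are continuous, the equation also holds across $s=0$.
So $F$ is a harmonic morphism that is not differentiable.
\end{remark}

\section{The zeros of the conformal factor}\label{sec:C}

\subsection{Facts from potential theory}
Bony \cite{Bon} proved that harmonic functions on a measured sub-Riemannian manifold satisfy the strong maximum principle and the local Harnack inequality, and that they define a Brelot harmonic space.
In such a space, a hyperharmonic function on a connected open set is either identically $+\infty$ or finite on a dense set \cite{CC}.
By the maximum principle, a continuous function with values in $(-\infty,+\infty]$ that is harmonic where it is finite is hyperharmonic.
We also need the classical estimates for the Green function.

\begin{proposition}[\cite{Bon,JS,NSW,SC}]\label{prop:green}
Let $M$ be a measured sub-Riemannian manifold with $\dim M\ge2$, and let $p\in M$.
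There are a neighborhood $U$ of $p$ and a symmetric non-negative function $G_M$ on $U\times U$ minus the diagonal, harmonic in each variable, such that, as $x\to p$,
\[
G_M(x,p)\asymp
\begin{cases}
d(x,p)^{2-Q_M(p)}&\text{if }Q_M(p)\ge3,\\
-\log d(x,p)&\text{if }Q_M(p)=2.
\end{cases}
\]
\end{proposition}

Here $G_M$ is the Green function of a small regular domain.
The estimate in this form follows from the two-sided Gaussian bounds \cite{JS} for the heat kernel $k_t$ of a compact manifold containing a copy of $U$, together with $\vol_M(B(p,r))\asymp r^{Q_M(p)}$ \cite{NSW}.
Indeed, $G_M(\cdot,p)-\int_0^1k_t(\cdot,p)\did t$ is smooth, by hypoellipticity.
We set $G_M(p,p)=+\infty$.

\subsection{Proof of Theorem~\ref{thmC}}
For $p\in M$, put $q=F(p)$ and let $(U,G_N)$ be given by Proposition~\ref{prop:green} at $q$.
Let $\Omega$ be a connected neighborhood of $p$ with $F(\Omega)\subset U$.
The function $s(x):=G_N(F(x),q)$ is continuous from $\Omega$ to $[0,+\infty]$ and harmonic where it is finite.
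So it is hyperharmonic.

(a) We first show that $F$ is constant on no nonempty open set.
Let $I$ be the interior of a fiber of $F$, and let $p\in\bar I$.
Then $s=+\infty$ on the nonempty open set $I\cap\Omega$, hence on $\Omega$, and so $p\in I$.
Thus $I$ is open and closed.
Since $F$ is not constant, $I$ is empty.

If $\lambda$ vanished on a connected open set, then $F$ would be constant along the horizontal curves in this set, and hence constant there by Chow's theorem.
So $\{\lambda>0\}$ is dense.
On this set, $\lambda^{-2}Z_a$ is $F$-related to $Y_a$, by \eqref{eq:Z}.
The iterated brackets are then $F$-related as well, so $F$ is a submersion there.
In particular, $\dim M\ge\dim N$.

Suppose that $F(\Omega)$ is not a neighborhood of $q$, and take $q_j\to q$ with $q_j\notin F(\Omega)$.
The functions $G_N(F(\cdot),q_j)$ are non-negative and harmonic on $\Omega$.
They tend to $+\infty$ at $p$, and they have a finite limit at every $x$ with $F(x)\neq q$.
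This contradicts the Harnack inequality.
Since $\Omega$ can be taken arbitrarily small, $F$ is open.

(b) We have $|\diff F[X]|\le\lambda|X|$ for horizontal $X$.
Integrating along horizontal curves from $p$, we get $d(F(x),q)\le Cd(x,p)^k$.
Hence $s(x)\ge c\,d(x,p)^{-k(Q_N(q)-2)}$ near $p$.
If \eqref{eq:order} fails, then $s(x)/G_M(x,p)\to+\infty$ as $x\to p$.

Shrink $\Omega$ so that $\bar\Omega$ is compact and both $s$ and $G_M(\cdot,p)$ are defined on it.
Let $c_0=\max_{\de\Omega}G_M(\cdot,p)$.
For $A>0$, the function $s-A(G_M(\cdot,p)-c_0)$, extended by $+\infty$ at $p$, is continuous from $\bar\Omega$ to $(-\infty,+\infty]$.
It is harmonic where it is finite, and non-negative on $\de\Omega$.
By the maximum principle, it is non-negative on $\Omega$.
Letting $A\to\infty$, we find that $s=+\infty$ near $p$.
So $F$ is constant near $p$, which contradicts (a).

By \eqref{eq:order}, the smooth function $\lambda^2$ vanishes to infinite order at no point.
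Its zero set is therefore covered by the countably many hypersurfaces $\{\de^\alpha\lambda^2=0,\ \diff\de^\alpha\lambda^2\ne0\}$, taken in a countable atlas, and has measure zero.
Finally, if $\lambda(p)=0$, then $p$ is a minimum point of $\lambda^2$.
So $\lambda(x)=O(d(x,p))$, and \eqref{eq:order} holds with $k=2$.
\qed

\begin{example}\label{ex:sharp}
For an integer $k\ge1$, let $M_k=\C\times\R$ with Lebesgue measure.
Take as orthonormal frame the real and imaginary parts of $2W_k$, where $W_k=\de_z+ikz^{k-1}\bar z^k\de_t$.
The sub-Laplacian is $2(W_k\bar W_k+\bar W_kW_k)$, and $M_1$ is the Heisenberg group.
Since $[W_k,\bar W_k]=-2ik^2|z|^{2k-2}\de_t$, we have $Q_{M_k}(0)=2k+2$.
The map $F:M_k\to M_1$, $F(z,t)=(z^k,t)$, satisfies $W_k(v\circ F)=kz^{k-1}(W_1v)\circ F$.
It is thus a harmonic morphism with $\lambda=k|z|^{k-1}$, and \eqref{eq:order} is an equality at the origin.
\end{example}

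\section{The first variation of the horizontal energy}\label{sec:var}

\subsection{Sub-Riemannian Lie groups}
From now on, $H$ is a connected Lie group with Lie algebra $\h$ and left Haar measure $\vol_H$.
It carries the left-invariant structure given by a bracket-generating subspace $V\subset\h$ with orthonormal basis $Y_1,\dots,Y_r$.
For an $\h$-valued function $\psi$ on $H$, we denote by $\tilde\psi$ the vector field obtained by left translation of its values.
Set $\kappa:=\tr\circ\ad$ and $\mu:=\det\Ad$.
For $v\in\h$ and $g\in H$,
\begin{equation}\label{eq:haar}
\tilde v\mu=\kappa(v)\mu,\qquad\div_H\tilde v=-\kappa(v),\qquad\int f(hg)\did\vol_H(h)=\mu(g)\int f\did\vol_H .
\end{equation}
For $B\in\kk$, let $\tau(B)$ be the trace of $\ad_B$ on $\h/V$.
Then $\tau$ is a character of the Lie algebra $\kk$.

A smooth function $\psi$ from an open subset of $H$ to $\h$ is a \emph{contact field} if
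\begin{equation}\label{eq:contact}
\tilde v\psi+[v,\psi]\in V\qquad\forall v\in V .
\end{equation}
The expression in \eqref{eq:contact} represents the vector field $[\tilde v,\tilde\psi]$.
So $\psi$ is a contact field if and only if the flow of $\tilde\psi$ preserves the horizontal bundle.
A $V$-valued function is a contact field if and only if it is $\kk$-valued.

\subsection{Harmonic maps}
We use the definitions of \cite{GM,NPW}.
Let $M$ be a measured sub-Riemannian manifold, with local orthonormal frames $X_i$, and let $F:M\to H$ be a smooth contact map.
Write $\Diff F[X]\in\h$ for the left translate of $\diff F[X]$ to the identity.
The energy is $\En(F)=\frac12\int\sum_i|\Diff F[X_i]|^2\did\vol_M$.

A \emph{contact variation} of $F$ is a smooth family of contact maps $F_s$ with $F_0=F$, all equal to $F$ outside a compact set.
Its \emph{variation field} is $\varphi=\de_s|_{s=0}F^{-1}F_s\in C_c^\infty(M;\h)$.
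By the Maurer--Cartan equation,
\[
\de_s|_{s=0}\Diff F_s[X]=L_F\varphi[X]:=X\varphi+[\Diff F[X],\varphi].
\]
Hence $L_F\varphi[X]\in V$ for horizontal $X$, and the first variation of the energy is
\[
\En'(F)[\varphi]=\int_M\sum_i\langle\Diff F[X_i],L_F\varphi[X_i]\rangle\did\vol_M .
\]
The map $F$ is a \emph{harmonic map} if this vanishes for every contact variation.
It is a \emph{normal harmonic map} if it has a \emph{multiplier}, that is, a smooth fiberwise linear map $\eta:\tilde V(M)\to\h^*$ such that $\eta[X]|_V=\langle\Diff F[X],\cdot\rangle$ and
\[
\int_M\sum_i\eta[X_i]\bigl(L_F\varphi[X_i]\bigr)\did\vol_M=0\qquad\forall\varphi\in C_c^\infty(M;\h).
\]
Normal harmonic maps are clearly harmonic maps.

If $F$ is a conformal submersion, then $Z_a=\diff F^T[\tilde Y_a]=\sum_i\langle\Diff F[X_i],Y_a\rangle X_i$.
Therefore
\begin{equation}\label{eq:firstvar}
\En'(F)[\varphi]=\int_M\sum_a\langle Y_a,L_F\varphi[Z_a]\rangle\did\vol_M,\qquad
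L_F\varphi[Z_a]=Z_a\varphi+\lambda^2[Y_a,\varphi].
\end{equation}

\subsection{The modular mismatch}
For $v\in\h$ and an $\h^*$-valued function $\zeta$ on an open subset of $H$, set
\[
\Dd_v\zeta:=\tilde v\zeta-\kappa(v)\zeta-\zeta\circ\ad_v .
\]
This is a sum of three commuting representations of $\h$, so $[\Dd_v,\Dd_w]=\Dd_{[v,w]}$.

Let $F$ be a harmonic morphism with values in the domain of $\zeta$.
By Theorem~\ref{thmB} and \eqref{eq:haar}, for every smooth function $f$,
\begin{equation}\label{eq:divZ}
\div_M\bigl((f\circ F)Z_a\bigr)=\lambda^2\bigl(\tilde Y_af-\kappa(Y_a)f\bigr)\circ F .
\end{equation}
Integrating by parts, we obtain for all $\varphi\in C_c^\infty(M;\h)$
\begin{equation}\label{eq:parts}
\int_M(\zeta\circ F)\bigl(L_F\varphi[Z_a]\bigr)\did\vol_M=-\int_M\lambda^2\bigl((\Dd_{Y_a}\zeta)\circ F\bigr)(\varphi)\did\vol_M .
\end{equation}

Fix a complement $\mathfrak q$ of $V$ in $\h$.
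Let $\pi:\h\to V$ be the projection along $\mathfrak q$, and let $Y_a^\flat:=\langle Y_a,\pi(\cdot)\rangle$.
For $S\in\h$, define $E_S:\h\to\h$ and $\chi(S)$ by
\[
E_Sv:=\kappa(v)S+[v,S],\qquad
\chi(S):=\tr(\pi E_S|_V)=\kappa(\pi S)-\tr(\pi\ad_S|_V).
\]
The form $\chi$ is the \emph{modular mismatch} of \cite{NPW}, and $\mathfrak q$ is \emph{modularly balanced} if $\chi=0$.
Directly from the definitions,
\begin{equation}\label{eq:chi}
\sum_a\Dd_{Y_a}Y_a^\flat=-\chi,\qquad\chi|_\kk=\tau .
\end{equation}
By \eqref{eq:firstvar}, \eqref{eq:parts} and \eqref{eq:chi}, the first variation formula of \cite{NPW} holds on every domain: for a harmonic morphism $F$,
\begin{equation}\label{eq:chiS}
\En'(F)[\varphi]=\chi(S),\qquad\text{where }S=\int_M\lambda^2\varphi\did\vol_M .
\end{equation}

The next lemma transfers a variation of $F$ to a variation of the identity of $H$.

\begin{lemma}\label{lem:push}
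Let $\varphi$ be the variation field of a contact variation of a harmonic morphism $F:M\to H$.
Then there is a compactly supported contact field $\psi$ on $H$ with $\int_H\psi\did\vol_H=\int_M\lambda^2\varphi\did\vol_M$.
\end{lemma}

\begin{proof}
Take $\rho\in C_c^\infty(H)$ with integral one, and set $K(h,y):=\rho(hy^{-1})\mu(y)$.
By \eqref{eq:haar}, we have $\int K(h,y)\did\vol_H(h)=1$ and $\tilde v_hK=-(\tilde v_yK-\kappa(v)K)$, where the subscript indicates the variable of differentiation.
The function
\[
\psi(h):=\int_MK(h,F(x))\,\lambda(x)^2\varphi(x)\did\vol_M(x)
\]
is smooth, has compact support, and has the required integral.
By \eqref{eq:divZ},
\[
\tilde Y_a\psi(h)=-\int_M\div_M\bigl(K(h,F)Z_a\bigr)\varphi\did\vol_M=\int_MK(h,F)\,Z_a\varphi\did\vol_M .
\]
Hence $\tilde Y_a\psi(h)+[Y_a,\psi(h)]=\int_MK(h,F)\,L_F\varphi[Z_a]\did\vol_M\in V$.
\end{proof}

\section{Contact fields with compact support}\label{sec:fields}

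The following proposition is the main step in the proof of Theorem~\ref{thmD}.

\begin{proposition}\label{prop:key}
Let $\psi$ be a compactly supported contact field on $H$ that is not $V$-valued, and let $S=\int_H\psi\did\vol_H$.
Then $\chi(S)=0$.
\end{proposition}

Write $E=E_S$.
Integrating \eqref{eq:contact} and using \eqref{eq:haar}, we get $EV\subset V$.
Thus $\chi(S)=\tr(E|_V)$, whereas $\tr E=\kappa(S)-\tr\ad_S=0$.
For $c\in\R$, let $\h_c\subset\h$ be the sum of the real generalized eigenspaces of $E$ for the eigenvalues with real part $c$.
We say that the elements of $\h_c$ have \emph{weight} $c$.

The proof has three steps.
First, Holmgren's theorem restricts the normals to the support of a contact field.
Second, a flow associated with $S$ produces contact fields with thin supports, so the restriction applies to every nonzero covector that annihilates $\h_0$.
Third, we show algebraically that this forces $\tr(E|_V)=0$.

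\subsection{Normals to the support}
Set $V^1=V$ and $V^{j+1}=V^j+[V,V^j]$.
For a subspace $\mathfrak y\subset\h/V^j$, let $\Sigma_j(\mathfrak y)$ be the set of $\xi\in\h^*$ for which there are $B\in V^j$ and $q\in\mathfrak y\setminus\{0\}$ with
\begin{equation}\label{eq:char}
[B,A]\bmod V^j=\xi(A)\,q\qquad\forall A\in V .
\end{equation}
Equivalently, $\xi|_V\otimes q$ lies in the subspace $\Aa_j\subset\Hom(V,\h/V^j)$ of all maps $[B,\cdot]\bmod V^j$ with $B\in V^j$.
The set $\Sigma_j(\mathfrak y)$ is closed, because $q$ can be taken in the unit sphere.
Put $\mathfrak z:=\{B\in V^2:[V,B]\subset V^2\}/V$, and define the closed set
\[
\Sigma:=\Sigma_1(\h/V)\cap\bigl(\Sigma_2(\h/V^2)\cup\Sigma_1(\mathfrak z)\bigr).
\]

A nonzero $\xi\in\h^*$ is a \emph{normal} to a closed set $C\subset H$ at $p\in C$ if there is a smooth function $f$ such that $\tilde vf(p)=\xi(v)$ for all $v\in\h$ and $f|_C$ has a local maximum at $p$.
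We use Holmgren's theorem in the following form \cite[Chapter 3]{John}.
If a smooth solution of a square homogeneous linear first-order system with analytic coefficients vanishes on one side of a non-characteristic hypersurface, then it vanishes near that hypersurface.

\begin{lemma}\label{lem:holmgren}
If $\phi$ is a contact field, then every normal to $\supp(\phi\bmod V)$ belongs to $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $\bar\phi:=\phi\bmod V^j$ takes values in $\mathfrak y$ near $p$, and that $\xi$ is a normal to $\supp\bar\phi$ at $p$.
We claim that $\xi\in\Sigma_j(\mathfrak y)$.
Let $\iota:\h/V^j\to\h$ be a linear section.
Since $\phi-\iota\bar\phi$ is $V^j$-valued, \eqref{eq:contact} implies that, at every point, the map
\[
V\ni v\longmapsto\tilde v\bar\phi+\bigl([v,\iota\bar\phi]\bmod V^j\bigr)
\]
belongs to $\Aa_j$.
This is an analytic first-order system for the $\mathfrak y$-valued function $\bar\phi$.
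Its symbol at $\xi$ is $q\mapsto\xi|_V\otimes q\bmod\Aa_j$.
If $\xi\notin\Sigma_j(\mathfrak y)$, the symbol is injective.
Composing with a left inverse, we get a square system for which the hypersurface $\{f=f(p)\}$ is non-characteristic at $p$.
So $\bar\phi=0$ near $p$, a contradiction.

Now let $\xi$ be a normal to $\supp(\phi\bmod V)$ at $p$.
The claim gives $\xi\in\Sigma_1(\h/V)$.
If $p\in\supp(\phi\bmod V^2)$, then $\xi$ is also a normal to this smaller set, so $\xi\in\Sigma_2(\h/V^2)$.
Otherwise $\phi$ is $V^2$-valued near $p$.
By \eqref{eq:contact}, $\phi\bmod V$ is then $\mathfrak z$-valued near $p$, so $\xi\in\Sigma_1(\mathfrak z)$.
\end{proof}

\subsection{Contact fields with thin support}

\begin{lemma}\label{lem:thin}
In the setting of Proposition~\ref{prop:key}, assume that $\h_0\ne\h$.
Then every nonzero $\xi\in\h^*$ that vanishes on $\h_0$ belongs to $\Sigma$.
\end{lemma}

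\begin{proof}
After multiplying $\psi$ by a nonzero constant, we can assume that $\kappa(S)\in\{0,-1\}$.
Let $\h=\bigoplus_b\mathfrak n_b$ be the decomposition according to the real parts $b$ of the eigenvalues of $\ad_S$.
If $\kappa(S)=0$, then $E+\ad_S$ is nilpotent and commutes with $\ad_S$, so $\mathfrak n_0=\h_0$.
In either case, $E=-\ad_S$ on the invariant subspace $\ker\kappa$, so $\mathfrak n_0\cap\ker\kappa\subset\h_0$.

\emph{Step 1: a flow.}
Let $C=\supp\psi$.
For $h\in H$, the function $\psi_h(p):=\psi(hp)$ is a contact field with support $h^{-1}C$.
By \eqref{eq:haar},
\begin{equation}\label{eq:X}
X:=\mu\tilde S=\int_H\tilde\psi_h\did\vol_H(h).
\end{equation}
On compact subsets of $H$, only a compact set of $h$ contributes to this integral.
So $X$ is a contact field.
Its flow is defined for all $t\ge0$, and it is given by $\Phi_t(p)=p\exp(\vartheta_t(p)S)$, where
\[
\vartheta_t(p)=t\mu(p)\ \text{ if }\kappa(S)=0,\qquad
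\vartheta_t(p)=\log(1+t\mu(p))\ \text{ if }\kappa(S)=-1 .
\]
Each $\Phi_t$ is an open embedding that preserves $X$ and the horizontal bundle.

We claim that $[X,\tilde\psi]$ is not everywhere horizontal.
Otherwise, $\Phi_t^*\tilde\psi-\tilde\psi$ would be horizontal for all $t\ge0$.
If $\psi(p)\notin V$, then the whole forward orbit of $p$ would lie in $C$.
So $\{\exp(tS):t\ge0\}$ would be relatively compact, and $\mathfrak n_0=\h$.
This would give $\kappa(S)=0$ and $\h_0=\h$, contrary to the assumption.

\emph{Step 2: commutators.}
Let $n\ge2$.
Since $\Phi_{n^2}^*X=X$, the claim and \eqref{eq:X} give $h_n\in H$ such that the contact field $[\Phi_{n^2}^*\tilde\psi_{h_n},\tilde\psi]$ is not horizontal at some point $x_n$.
Its support is contained in the compact set
\[
K_n:=C\cap\Phi_{n^2}^{-1}(h_n^{-1}C).
\]
Push this field forward by $\Phi_n$, extend it by zero, and translate it on the left by $\Phi_n(x_n)^{-1}$.
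We obtain a contact field $\phi_n$ such that
\[
1\in C_n:=\supp(\phi_n\bmod V)\subset\Phi_n(x_n)^{-1}\Phi_n(K_n).
\]

\emph{Step 3: the sets $C_n$ are thin.}
Let $\mathcal B\subset\h$ be a small closed Euclidean ball centered at $0$, with radius depending only on $H$ and $S$.
Suppose that, along a subsequence, $T_n\in\mathcal B$ converge to $T$ and $g_n:=\exp T_n\in C_n$.
We show that $T\in\h_0$.

Write $g_n=\Phi_n(x_n)^{-1}\Phi_n(y_n)$ with $y_n\in K_n$.
Set $s_n=\vartheta_n(x_n)$ and $t_n=\vartheta_{n^2}(x_n)-\vartheta_n(x_n)$, and define $s_n'$ and $t_n'$ in the same way with $y_n$.
These four sequences tend to $+\infty$.
The elements
\begin{equation}\label{eq:bounded}
\begin{aligned}
\exp(s_nS)\,g_n\exp(-s_n'S)&=x_n^{-1}y_n,\\
\exp(-t_nS)\,g_n\exp(t_n'S)&=\Phi_{n^2}(x_n)^{-1}\Phi_{n^2}(y_n)
\end{aligned}
\end{equation}
belong to the compact set $C^{-1}C$.
If $\kappa(S)=0$, then $s_n'/s_n=t_n'/t_n=\mu(g_n)$, which is as close to $1$ as we wish if $\mathcal B$ is small.
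If $\kappa(S)=-1$, then all four sequences are $\log n+O(1)$, so both ratios tend to $1$.
In this case we also have
\[
\mu(g_n)=\frac{n+\mu(x_n)^{-1}}{n+\mu(y_n)^{-1}}\to1,\qquad\text{and hence }\kappa(T)=0 .
\]

By \eqref{eq:bounded}, the block $\mathfrak n_c\to\mathfrak n_b$ of $\Ad(g_n)$ has norm at most
\[
\min\bigl\{e^{-bs_n+cs_n'+o(s_n)},\ e^{bt_n-ct_n'+o(t_n)}\bigr\}.
\]
Since the ratios are close to $1$, the first term tends to zero if $b>c$, and the second one does if $b<c$.
So $\Ad(\exp T)$ commutes with the derivation $\delta$ of $\h$ that acts on $\mathfrak n_b$ as multiplication by $b$.
As $\mathcal B$ is small, $\ad_T=\log\Ad(\exp T)$ also commutes with $\delta$, that is, $\ad_{\delta T}=0$.
Thus $\delta T$ is central, and so it lies in $\mathfrak n_0=\ker\delta$.
Since $\delta$ is diagonalizable, $T\in\mathfrak n_0$.
By the first paragraph of the proof, $T\in\h_0$.

\emph{Step 4: conclusion.}
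Let $T_n$ maximize $f(T):=\xi(T)-|T|^2$ on $\{T\in\mathcal B:\exp T\in C_n\}$.
This set contains $0$, so $f(T_n)\ge0$.
By Step 3, every limit point $T$ of $(T_n)$ satisfies $0\le f(T)=-|T|^2$.
Hence $T_n\to0$.
For large $n$, the differential of $f\circ\exp^{-1}$ at $\exp T_n$ defines a normal to $C_n$, and these normals converge to $\xi$.
They belong to $\Sigma$ by Lemma~\ref{lem:holmgren}, and $\Sigma$ is closed.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Assume that $\tr(E|_V)\ne0$.
Let $\m=\bigoplus_j\m_j$, with $\m_1=V$ and $\m_j=V^j/V^{j-1}$, be the graded nilpotent Lie algebra of the filtration, that is, the symbol algebra of Tanaka \cite{Tan}.
It is generated by $V$.
The Jacobi identity gives
\[
E[v,w]=[Ev,w]+[v,Ew]+\kappa(v)Ew-\kappa(w)Ev\qquad\forall v,w\in\h .
\]
Hence $E$ preserves each $V^j$ and induces a derivation of $\m$ with trace zero.
The weights thus define a second grading of the Lie algebra $\m$, and their sum, with multiplicities, is zero.
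From now on, all brackets are taken in $\m$.

Write $V_c=V\cap\h_c$.
Since $V$ generates $\m$ and $\tr(E|_V)\neq0$, both a positive and a negative weight occur in $V$.
Identify $V_c^*$ with a subspace of $V^*$, and let $\Xi=\bigoplus_{c\ne0}V_c^*$.
Every element of $\Xi$ extends to a form on $\h$ that vanishes on $\h_0$.
So Lemma~\ref{lem:thin} applies to every nonzero $\xi\in\Xi$.
In particular, there are $B\in V$ and $q\in\m_2\setminus\{0\}$ with $[B,\cdot]|_V=\xi\otimes q$.

\emph{Step 1: one vector $q$ serves all $\xi$.}
Choose $\xi$ with nonzero components in two different spaces $V_c^*$, and take $B$ and $q$ as above.
Then $B\notin V_0$, since otherwise $q$ would have two different weights.
Let $\xi'\in\Xi$ with $\xi'(B)\ne0$, and let $B'$ and $q'$ correspond to $\xi'$.
Then
\[
\xi'(B)\,q'=[B',B]=-\xi(B')\,q ,
\]
so $q'\in\R q$ and $\xi'\otimes q\in\Aa_1$.
Such forms $\xi'$ span $\Xi$.
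Therefore the subspace $\{q\in\m_2:\Xi\otimes q\subset\Aa_1\}$ is nonzero.
It is invariant under the automorphisms of $\m$ that multiply the vectors of weight $c$ by $e^{tc}$.
So it contains a vector $q\neq0$ of some weight $w$, which we now fix.

\emph{Step 2: the weights are paired.}
Taking homogeneous components, we obtain
\begin{equation}\label{eq:pair}
V_c^*\otimes q\subset\{[B,\cdot]|_V:B\in V_{w-c}\}\qquad\forall c\ne0 .
\end{equation}
For $c\notin\{0,w\}$, we can apply this to both $c$ and $w-c$.
It follows that $\dim V_c=\dim V_{w-c}$ and that equality holds in \eqref{eq:pair}.
With $V'=\bigoplus_{c\notin\{0,w\}}V_c$ and $V''=V_0+V_w$, we conclude that
\begin{equation}\label{eq:split}
[V',V'']=0,\qquad[V',V]\subset\R q,\qquad\tr(E|_{V'})=\tfrac w2\dim V' .
\end{equation}
If $w=0$, then $\tr(E|_V)=0$, contrary to our assumption.
Up to changing the signs of all weights, we can assume that $w>0$.
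A negative weight $c$ occurs in $V$, and $V_c\oplus V_{w-c}\subset V'$.
So $\dim V'\ge2$.

\emph{Step 3: $[q,V']=0$.}
Suppose that $[q,A_0]\neq0$ for some $A_0\in V'$.
Choose $\xi\in\Xi$ and $A_1\in V'$ with $\xi(A_0)=0$ and $\xi(A_1)=1$.
By Lemma~\ref{lem:thin}, $\xi$ extends to an element of $\Sigma_1(\mathfrak z)$ or of $\Sigma_2(\h/V^2)$.

In the first case, there is $B\in V$ with $0\ne[B,A_1]\in\mathfrak z$.
By \eqref{eq:split}, this gives $q\in\mathfrak z$, that is, $[q,V]=0$, a contradiction.

In the second case, there are $B\in\m_2$ and $q'\in\m_3\setminus\{0\}$ with $[B,\cdot]|_V=\xi\otimes q'$.
By \eqref{eq:split}, $B=tq+B''$ with $t\in\R$ and $B''\in[V'',V'']$, and $[B'',V']=0$.
Evaluating at $A_0$ gives $t=0$.
Evaluating at $A_1$ then gives $q'=0$, again a contradiction.

\emph{Step 4: conclusion.}
Let $\m''$ be the subalgebra generated by $V''$ and $q$.
It commutes with $V'$ and contains $[V',V']$.
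So $V'\oplus\m''$ is a subalgebra containing $V$, and it equals $\m$.
All weights of $\m''$ are non-negative.
The sum of the weights of $\m$ is thus at least $\frac w2\dim V'>0$, whereas it must be zero.
\qed

\section{The normal equation}\label{sec:normal}

\subsection{Local solvability}
We say that $V$ is \emph{of contact type} if $V=\ker\theta$ for a nonzero $\theta\in\h^*$ such that $\omega:=\theta([\cdot,\cdot])$ is non-degenerate on $V$.
In this case, let $R\in\h$ be the Reeb vector, defined by $\theta(R)=1$ and $\omega(R,\cdot)=0$.
Then $\ad_R$ preserves $V$ and, by the Jacobi identity, it is infinitesimally symplectic on $V$.
So $\kappa(R)=\tr(\ad_R|_V)=0$.
For the complement $\mathfrak q=\R R$, we also have $\chi(B)=\theta([B,R])=0$ for $B\in V$.
Hence this complement is modularly balanced.

Fix a point of $H$.
Let $\Rr(V)$ be the space of germs at this point of the form $\sum_a\Dd_{Y_a}\nu_a$, where the $\nu_a$ are real analytic with values in the annihilator $\Ann(V)\subset\h^*$.
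This space does not depend on the choice of the basis of $V$.

\begin{lemma}\label{lem:CK}
If $V$ is not of contact type, then $\Rr(V)$ contains every analytic germ with values in $\Ann(\kk)$.
\end{lemma}

\begin{proof}
If $V=\h$, then $\Ann(\kk)=0$.
So assume that $V\neq\h$.
Let $\beta:V\to\Hom(V,\h/V)$ be the map $B\mapsto[B,\cdot]\bmod V$.
Its kernel is $\kk$ and its image is $\Aa_1$.
View $\nu=(\nu_a)$ as a function with values in $\Hom(V,\h/V)^*$.
For $B\in V$,
\begin{equation}\label{eq:onV}
\sum_a(\Dd_{Y_a}\nu_a)(B)=\sum_a\nu_a([B,Y_a])=\nu(\beta B).
\end{equation}
So every analytic germ with values in $\Ann(\kk)$ agrees on $V$ with an element of $\Rr(V)$.
It remains to show that $\Rr(V)$ contains all analytic germs with values in $\Ann(V)$.

\emph{Case 1: there is a nonzero $\xi\in V^*$ such that $\xi\otimes q\notin\Aa_1$ for all $q\ne0$.}
By duality, the map $\Ann(\Aa_1)\to\Ann(V)$, $\nu\mapsto\sum_a\xi(Y_a)\nu_a$, is onto.
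Let $J$ be a linear right inverse.
By \eqref{eq:onV}, the operator $g\mapsto\sum_a\Dd_{Y_a}(Jg)_a$ preserves $\Ann(V)$-valued functions.
It is an analytic square first-order system whose symbol at any extension of $\xi$ is the identity.
By the Cauchy--Kovalevskaya theorem, it is onto on analytic germs.

\emph{Case 2: there is no such $\xi$.}
Take a basis $\xi_1,\dots,\xi_r$ of $V^*$ and vectors $q_j\neq0$ with $\xi_j\otimes q_j\in\Aa_1$.
These $r$ maps are independent and $\dim\Aa_1\le r$.
So they form a basis of $\Aa_1$, and $\beta$ is injective.
There is also $q\ne0$ with $(\sum_j\xi_j)\otimes q\in\Aa_1$.
Expanding in the basis shows that every $q_j$ is a multiple of $q$.
Hence the bracket on $V$, modulo $V$, equals $q$ times a symplectic form.
In particular, $r$ is even and $\dim V^2=r+1$.

Since $V$ is not of contact type, $V^2\ne\h$.
The bracket-generating subspace $V^2$ has odd dimension, so it falls under Case 1, and the lemma holds for it.
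Its Cauchy characteristics lie in $V$, for otherwise $V^2$ would be a subalgebra.
Therefore $\Rr(V^2)$ contains all analytic germs with values in $\Ann(V)$.

Finally, $\Rr(V^2)\subset\Rr(V)$.
Indeed, let $\nu$ be analytic with values in $\Ann(V^2)$, and let $v,w\in V$.
Then $\nu$, $\Dd_v\nu$ and $\Dd_w\nu$ take values in $\Ann(V)$.
So both $\Dd_v\nu$ and $\Dd_{[v,w]}\nu=\Dd_v\Dd_w\nu-\Dd_w\Dd_v\nu$ belong to $\Rr(V)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmD}}
Each of (i) and (ii) implies (iii), because the identity is a harmonic morphism.

(iii)$\Rightarrow$(iv).
Let $B\in\kk$, and let $f$ be a smooth function with integral one and compact support in the given open set.
The flow of the contact field $fB$ is a contact variation of the identity.
By \eqref{eq:chi} and \eqref{eq:chiS}, the first variation is $\tau(B)$.
So $\tau(B)=0$.

(iv)$\Rightarrow$(i).
By \eqref{eq:chiS} and Lemma~\ref{lem:push}, the first variation along a harmonic morphism is $\chi(S)$, where $S$ is the integral of a compactly supported contact field $\psi$ on $H$.
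If $\psi$ is $V$-valued, then $S\in\kk$ and $\chi(S)=\tau(S)=0$.
Otherwise, $\chi(S)=0$ by Proposition~\ref{prop:key}.

(iv)$\Rightarrow$(ii).
Let $F:M\to H$ be a harmonic morphism and $p\in M$.
On some neighborhood $W$ of $F(p)$, there are $\Ann(V)$-valued functions $\nu_a$ with $\sum_a\Dd_{Y_a}\nu_a=\chi$.
If $V$ is of contact type, take the Reeb complement and $\nu_a=0$.
Otherwise apply Lemma~\ref{lem:CK}, using $\chi|_\kk=\tau=0$.
By \eqref{eq:chi}, the functions $\zeta_a:=Y_a^\flat+\nu_a$ satisfy $\sum_a\Dd_{Y_a}\zeta_a=0$.

On $F^{-1}(W)$, define $\eta[X]:=\sum_a\langle Z_a,X\rangle\,\zeta_a\circ F$.
Then $\eta[X]|_V=\langle\Diff F[X],\cdot\rangle$, and
\[
\sum_i\eta[X_i]\bigl(L_F\varphi[X_i]\bigr)=\sum_a(\zeta_a\circ F)\bigl(L_F\varphi[Z_a]\bigr).
\]
By \eqref{eq:parts}, the integral of this function vanishes for every compactly supported $\varphi$.
So $\eta$ is a multiplier.
\qed

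\subsection{Proof of Theorem~\ref{thmE}}
If $V=\h$, then every $\varphi\in C_c^\infty(M;\h)$ is a variation field.
For a conformal submersion $F$, \eqref{eq:firstvar} gives
\[
\En'(F)[\varphi]=-\int_M\sum_a\bigl(\div_MZ_a+\lambda^2\kappa(Y_a)\bigr)\langle Y_a,\varphi\rangle\did\vol_M .
\]
If $F$ is a harmonic map, then $\Tt(F)=0$ by \eqref{eq:Z} and \eqref{eq:haar}, and Theorem~\ref{thmB} applies.

Now let $V\ne\h$.
Let $M$ be a small connected neighborhood of $1\in H$, with the induced metric and with the measure $u\,\vol_H$, where $u$ is a positive non-constant analytic function.
The inclusion $F:M\to H$ is a conformal submersion of factor one, and $\Tt(F)=\nabla\log u\not\equiv0$.
So $F$ is not a harmonic morphism.
We choose $u$ so that $F$ is a harmonic map.
The variation fields $\varphi$ of $F$ are contact fields, and
\[
\En'(F)[\varphi]=\int u\,\tr\bigl(L_F\varphi|_V\bigr)\did\vol_H,\qquad L_F\varphi[v]=\tilde v\varphi+[v,\varphi].
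\]

Suppose that $V$ is not of contact type.
Using a complement of $\kk$ in $\h$, define $u(\exp T\exp B):=u_0(T)e^{\tau(B)}$ for small $T$ in the complement and small $B\in\kk$, where $u_0$ is positive, analytic and non-constant.
Since $\tau$ is a character, $\tilde Bu=\tau(B)u$ for all $B\in\kk$.
So
\[
\sum_a\Dd_{Y_a}(uY_a^\flat)=\sum_a(\tilde Y_au)Y_a^\flat-u\chi
\]
takes values in $\Ann(\kk)$.
By Lemma~\ref{lem:CK}, after shrinking $M$, it equals $\sum_a\Dd_{Y_a}\nu_a$ with $\nu_a$ taking values in $\Ann(V)$.
Applying \eqref{eq:parts} to the identity of $H$, we obtain
\[
\En'(F)[\varphi]=\int\sum_a(uY_a^\flat-\nu_a)\bigl(L_F\varphi[Y_a]\bigr)\did\vol_H=0 .
\]

Suppose that $V$ is of contact type, and choose $u$ with $\tilde Ru=0$.
Regard $\theta$ as a left-invariant form, and set $f=\theta(\varphi)$.
The Lie derivative of $\theta$ along $\tilde\varphi$ is $(\tilde Rf)\theta$.
So the Lie derivative of $\diff\theta$ equals $(\tilde Rf)\diff\theta$ on horizontal vectors.
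This means that $L_F\varphi|_V-\frac12(\tilde Rf)\mathrm{Id}$ is infinitesimally symplectic, and hence $\tr(L_F\varphi|_V)=\frac r2\tilde Rf$.
Since $\kappa(R)=0$, we get $\En'(F)[\varphi]=\frac r2\int\tilde R(uf)\did\vol_H=0$.
\qed

\subsection{Two questions of Nicolussi Golo, Pinamonti and Warhurst}\label{sec:questions}
Question 1 of \cite{NPW} concerns the polarizations that have a complement with $\chi|_V=0$.
It asks whether such a polarization can fail to have a modularly balanced complement and, if so, whether harmonic morphisms into the group are normal harmonic maps.

The existence of a complement with $\chi|_V=0$ is equivalent to condition (iv) of Theorem~\ref{thmD}.
Indeed, $\chi|_\kk=\tau$ for every complement.
Replacing $\mathfrak q$ by $\{Z-\Psi Z:Z\in\mathfrak q\}$, with $\Psi\in\Hom(\mathfrak q,V)$, changes $\chi|_V$ by $B\mapsto-\tr(\Psi\circ\beta B)$; compare \cite[Section 10]{NPW}.
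Every form on $V$ that vanishes on $\ker\beta=\kk$ arises in this way.
Thus harmonic morphisms into these groups are harmonic maps, and they are locally normal.
The next example answers the first part of the question, and shows that the sufficient condition of \cite{NPW} is not necessary.

\begin{example}
Let $\h$ have basis $A_1,B_1,A_2,B_2$, with nonzero brackets $[A_j,B_j]=B_j$.
Let $\theta=B_1^*+A_2^*$ and $V=\ker\theta$.
This subspace is bracket generating, since $[A_1,B_1-A_2]=B_1$.
For a complement $\R Z$ with $\theta(Z)=1$, we have $\chi(B)=\theta([B,Z])$ for $B\in V$.
So $\chi|_V=0$ if and only if $Z\in A_2+\R B_2$.
For every such $Z$, we have $[Z,\h]\subset V$, and hence $\chi(Z)=-\kappa(Z)=-1$.
No complement is modularly balanced.
\end{example}

Question 2 of \cite{NPW} asks for a modification of the energy whose critical points among contact maps are exactly the solutions of $\Tt(F)=0$.
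No such functional exists, as the following example shows.

\begin{example}
Let $H=\R^4$ be the Engel group, with Lebesgue measure and orthonormal frame $X=\de_x$, $Y=\de_y+x\de_z+\frac{x^2}2\de_w$.
Set $Y'=[X,Y]$ and $Y''=[X,Y']$.
On $G=\{x>0\}$, the fields $xX$, $xY$, $x^2Y'$, $x^3Y''$ are complete and form a frame with constant structure coefficients.
They are therefore left-invariant for a Lie group structure on $G$, whose Haar measure has density $x^{-7}$.
Polarize $G$ by the orthonormal pair $xX,xY$.
The inclusion $F:G\to H$ is a conformal submersion of factor $x$.
Since $\lap_Hx=0$ and $\lap_Gx=-5x$, we have $\Tt(F)\ne0$.

A vector field $aX+bY+cY'+eY''$ is a contact field if and only if
\[
Ye=0,\qquad c=-Xe,\qquad b=-Xc,\qquad a=Yc .
\]
If it has compact support, then the first equation gives $e=0$, and so the field is zero.
For every contact variation $F_s$ of $F$ and small $s$, the map $F_s$ is a local diffeomorphism, and $(\diff F_s)^{-1}\de_sF_s$ is a contact field with compact support.
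Hence $F_s=F$ for small $s$.
So $F$ is a critical point of \emph{every} functional on contact maps, although $\Tt(F)\neq0$.
\end{example}

\end{document}
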